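\documentclass[prd,nofootinbib,10pt]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\begin{document}
\title{On the viability of generalized Károlyházy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Károlyházy's relation $\Delta s^3=l_p^2s$, when imposed only on probes at rest, leaves the spatial correlations of the metric noise free. This freedom has been used to avoid the excessive X-ray emission of the original model, and only the Gaussian example has since been excluded. We determine all correlation functions for which the relation also holds, up to a velocity-dependent factor, for slowly moving probes. They all radiate with the spectral shape of the original model. X-ray data then keep the decoherence exponent of the standard macroscopic test object below $3\times10^{-3}$ at all times, while localization requires 10. For the Gaussian model, with no assumption on moving probes, we show that LIGO data raise the lower bound on the correlation length from $4.64$~m to $2.0$~km.
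\end{abstract}

\maketitle

\section{Introduction}

Whether gravity limits the validity of the superposition principle is one of the few questions about gravity and quantum theory that can be addressed at low energy \cite{review}. An early answer was proposed by Károlyházy \cite{K}. He argued that a time-like length $s$ is defined only up to an uncertainty $\Delta s$, with
\begin{equation}\label{K0}
\Delta s^3=l_p^2\,s
\end{equation}
and $l_p$ the Planck length. He attributed this uncertainty to random waves in the metric, which should destroy macroscopic superpositions. Diósi and Lukács showed that the same waves would make charged matter emit far more X-rays than observed \cite{DL}.

Equation (\ref{K0}) does not fix the noise uniquely \cite{Bera}. Figurato, Bassi and Donadi \cite{FBD} used this fact to revive the proposal. They dropped the wave equation and derived the constraints that radiation and heating experiments put on a general correlation function. For a factorized correlation function with a Gaussian profile of width $R_K$, they found that the data and the localization of macroscopic bodies are compatible for $0.11\text{ m}\le R_K\le1.98$~m. Bortolotti \emph{et al.} \cite{VIP} then obtained $R_K>4.64$~m with a germanium detector, which to our knowledge is the best bound so far.

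Two questions remain open. First, the analysis of \cite{VIP} concerns one correlation function, and the general class of \cite{FBD} is untouched by it. Second, even the Gaussian model is excluded only by a factor 2.3 in $R_K$. As we will see, this margin can disappear if the laboratory moves with respect to the noise.

We address both questions. For the first we use the fact that Eq.~(\ref{K0}) refers to time-like lengths in flat spacetime, where no inertial world line is special. In \cite{FBD} it is imposed on probes at rest. We impose it, up to a free factor, also on probes moving slower than some speed $v_0$, which can be arbitrarily small. The resulting problem can be solved completely, and no solution satisfies both the radiation bound and the localization requirement. For the second question we use the motion of the LIGO mirrors, which improves the bound of \cite{VIP} by a factor of more than 400.

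Some of the ideas we use have precedents. Pearle observed, in relativistic collapse models, that the collapse is due to the space-like part of the noise spectrum \cite{Pearle}. Unruh pointed out that fast modes can produce a loss of coherence which is only apparent \cite{Unruh}. Gravitational wave detectors were used to bound white and colored collapse noises in \cite{CBFV,CFB}, whose method we follow. They were also proposed as probes of fluctuations in the optical path \cite{AC,NvD,SVD}, an effect different from the force on the mirrors considered here.

Section \ref{review} recalls the generalized model. Section \ref{moving} gives the general solution of the condition for moving probes, and section \ref{nogo} compares it with the data. Section \ref{weak} treats a weaker condition, which allows for cutoffs. Section \ref{preferred} deals with models in which Eq.~(\ref{K0}) holds only at rest. The longer proofs are in the appendices.

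\section{A brief review of the generalized Károlyházy model}\label{review}

We work in the non-relativistic setting of \cite{FBD}. The metric has $g_{00}=1+\gamma(\bs x,t)$, and a mass $m$ feels the potential $mc^2\gamma/2$. The real field $\gamma$ has zero mean and a translation invariant correlation function,
\begin{equation}
\mathbb E[\gamma(\bs x+\bs y,t+\tau)\gamma(\bs x,t)]=g(\bs y,\tau)=\int d\mu(\bs k,\omega)\,e^{i(\bs k\cdot\bs y-\omega\tau)}.
\end{equation}
Here $d\mu=\tilde g(\bs k,\omega)\,d\bs k\,d\omega/(2\pi)^4$ is a positive tempered measure, even under $(\bs k,\omega)\to(-\bs k,-\omega)$. It need not be smooth, isotropic or factorized.

The length of the world line $\bs x=\bs vt$, $0\le t\le T$, fluctuates by $\frac c2\int_0^Tdt\,\gamma(\bs vt,t)$. The variance is
\begin{equation}\label{var}
\Delta s_{\bs v}^2(T)=c^2\int d\mu\,\frac{\sin^2(\Omega_{\bs v}T/2)}{\Omega_{\bs v}^2},\qquad \Omega_{\bs v}=\omega-\bs k\cdot\bs v .
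\end{equation}
With $t_p=l_p/c$, we define
\begin{equation}\label{sigma}
d\sigma(\omega)=\frac{A}{2\pi}|\omega|^{1/3}d\omega,\qquad A=\frac{8\pi\,t_p^{4/3}}{3\Gamma(1/3)}=6.37\times10^{-58}\text{ s}^{4/3}.
\end{equation}
Since $\int_{-\infty}^{+\infty}dx\,(1-\cos x)|x|^{-5/3}=\frac32\Gamma(1/3)$, one has
\begin{equation}\label{basic}
\int d\sigma(\omega)\,\frac{\sin^2(\omega T/2)}{\omega^2}=t_p^{4/3}|T|^{2/3}.
\end{equation}

Four requirements are imposed in \cite{FBD}. The first is Eq.~(\ref{K0}) for $\bs v=0$, which is equivalent to saying that the marginal of $\mu$ in $\omega$ is $\sigma$. The second concerns the photon emission rate of a charge $e$,
\begin{equation}\label{rate}
\frac{d\Gamma}{d\omega}=\frac{e^2c}{6(2\pi)^5\epsilon_0\hbar\omega}\int d\bs k\,k^2\tilde g(\bs k,\omega).
\end{equation}
From the data of \cite{Majorana}, Ref.~\cite{FBD} obtains
\begin{equation}\label{xray}
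\int d\bs k\,k^2\tilde g(\bs k,\omega)\le3.6\times10^{-46}\text{ s/m}^2
\end{equation}
at X-ray frequencies up to $\omega=10^{20}\text{ s}^{-1}$. We use Eqs.~(\ref{rate}) and (\ref{xray}) as given there. The third requirement comes from the heating of a crystal with sound speed $v_s=4000$~m/s:
\begin{equation}\label{heat}
\int d\bs k\,k^2\tilde g(\bs k,v_sk)\le2.5\times10^{-42}\text{ s/m}^2 .
\end{equation}

The fourth is the localization of macroscopic bodies. Let a rigid body of mass $M$ and mass density $\varrho$ be in a superposition of two trajectories $\bs x_1(t)$ and $\bs x_2(t)$. The potential produces the relative phase $\Phi=\frac{c^2}{2\hbar}\int dt\,d\bs x\,[\varrho(\bs x-\bs x_1)-\varrho(\bs x-\bs x_2)]\gamma$. The decoherence exponent is
\begin{equation}\label{D}
D=\frac12\mathbb E[\Phi^2]=\frac{c^4}{8\hbar^2}\int d\mu\,|\tilde\varrho(\bs k)|^2|I(\bs k,\omega)|^2,\qquad
I=\int dt\,e^{-i\omega t}\left(e^{i\bs k\cdot\bs x_1(t)}-e^{i\bs k\cdot\bs x_2(t)}\right),
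\end{equation}
where the Fourier transform of the density obeys $|\tilde\varrho|\le M$. For Gaussian statistics the coherence is multiplied by $e^{-D}$. For any statistics $|\mathbb E[e^{i\Phi}]|\ge\mathbb E[\cos\Phi]\ge1-D$, so a small $D$ always means that coherence survives. For a fixed separation $\bs d$ during $0\le t\le T$,
\begin{equation}\label{Dstatic}
D(T)=\frac{2c^4}{\hbar^2}\int d\mu\,|\tilde\varrho(\bs k)|^2\sin^2\Big(\frac{\bs k\cdot\bs d}2\Big)\frac{\sin^2(\omega T/2)}{\omega^2}.
\end{equation}
Following \cite{Toros}, the test object is a barely visible graphene disk. The requirement of \cite{FBD,VIP} is
\begin{equation}\label{loc}
D\ge10\qquad\text{for}\qquad M=2.4\times10^{-16}\text{ kg},\quad d=10\ \mu\text{m},\quad T=0.01\text{ s}.
\end{equation}
We write $\Lambda=(Mc^2/\hbar)^2t_p^{4/3}$, which equals $8.52\times10^{12}\text{ s}^{-2/3}$ for the disk.

The Gaussian model is defined by
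\begin{equation}\label{gauss}
\tilde g(\bs k,\omega)=A|\omega|^{1/3}\,\tilde u(\bs k),\qquad u(\bs y)=e^{-y^2/R_K^2}.
\end{equation}
Each component of $\bs k$ then has variance $2/R_K^2$. When $R_K$ is much larger than $d$ and than the disk, Eqs.~(\ref{basic}) and (\ref{Dstatic}) give
\begin{equation}\label{D0}
D=D_0:=\Lambda T^{2/3}\frac{d^2}{R_K^2}=\Big(\frac{6.29\text{ m}}{R_K}\Big)^2,
\end{equation}
in agreement with the upper bound on $R_K$ of \cite{FBD}.

\section{The Károlyházy condition for a moving probe}\label{moving}

We now require that, for some $v_0>0$,
\begin{equation}\label{K}
\Delta s_{\bs v}^2(T)=N(\bs v)\,l_p^{4/3}(cT)^{2/3}\qquad\text{for all }T>0\text{ and all }|\bs v|<v_0 .
\end{equation}
The function $N$ is finite, with $N(0)=1$, and is otherwise arbitrary. Strict Galilean invariance of Eq.~(\ref{K0}) would give $N=1$. We leave $N$ free so that the result does not depend on corrections of order $v^2/c^2$, such as the difference between $cT$ and the proper length, or on the exact coefficient in Eq.~(\ref{K0}) for a moving probe.

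A first consequence is that the noise has no slow modes. A mode with phase velocity below $v_0$ looks static to some probe, and such modes make $\Delta s^2$ grow at least linearly in $T$. In Appendix A we prove that
\begin{equation}\label{cone}
\lim_{T\to\infty}\frac{\Delta s_{\bs v}^2(T)}T=0\ \text{ for all }|\bs v|<v_0
\qquad\Longrightarrow\qquad
\omega\neq0\ \text{ and }\ |\omega|\ge v_0|\bs k|\quad\mu\text{-almost everywhere}.
\end{equation}
We can therefore label the modes by $\omega$ and by the slowness $\bs p=\bs k/\omega$, with $|\bs p|\le1/v_0$.

The main step, proved in Appendix B, is that Eq.~(\ref{K}) forces the distribution of $\bs p$ to be the same at all frequencies. More precisely, \emph{Eq.~(\ref{K}) holds if and only if}
\begin{equation}\label{general}
\tilde g(\bs k,\omega)=(2\pi)^3A\,|\omega|^{1/3}\int dP(\bs p)\,\delta(\bs k-\omega\bs p)
\end{equation}
\emph{for a probability measure $P$ on the ball $|\bs p|\le1/v_0$. In that case}
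\begin{equation}\label{N}
N(\bs v)=\big\langle(1-\bs p\cdot\bs v)^{-4/3}\big\rangle,\qquad\nabla^2N(0)=\frac{28}9\langle p^2\rangle,
\end{equation}
where the brackets denote the average over $P$.

Three special cases follow at once. The original model, without its cutoff, has $P$ uniform on the sphere $|\bs p|=1/c$. If $N=1$, Eq.~(\ref{N}) gives $\bs p=0$, so that $\gamma$ depends only on time and produces no spatial decoherence. If $g$ is factorized, the mean of $k^2$ at fixed frequency cannot depend on $\omega$. By Eq.~(\ref{general}) this mean is $\omega^2\langle p^2\rangle$, so again $\bs p=0$.

Thus most of the content of the wave equation follows from Károlyházy's relation itself. The noise must be a superposition of non-dispersive plane waves, and only the distribution of their velocities is free.

\section{Radiation and decoherence for a general correlation function}\label{nogo}

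Inserting Eq.~(\ref{general}) in Eq.~(\ref{rate}) gives
\begin{equation}\label{rategen}
\frac{d\Gamma}{d\omega}=c^2\langle p^2\rangle\,\frac{e^2\,l_p^{4/3}}{9\pi\epsilon_0\Gamma(1/3)\,c^{7/3}\hbar}\,\omega^{4/3}.
\end{equation}
This is the rate of the original model \cite{DL,FBD} multiplied by the constant $c^2\langle p^2\rangle$. In particular, one cannot reduce the spatial gradients of the noise at X-ray frequencies without reducing them at all frequencies. The left-hand side of Eq.~(\ref{xray}) is $(2\pi)^3A\,\omega^{7/3}\langle p^2\rangle$. Taking $\omega=10^{20}\text{ s}^{-1}$ we find
\begin{equation}\label{pbound}
\langle p^2\rangle\le5\times10^{-38}\text{ s}^2/\text{m}^2 .
\end{equation}

The same moment controls the decoherence. In Eq.~(\ref{Dstatic}) we use $|\tilde\varrho|\le M$ and $\sin^2(\omega T/2)\le1$. The integral over $\omega$ is then Eq.~(\ref{basic}) with $\bs p\cdot\bs d$ in place of $T$. With Jensen's inequality in the last step,
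\begin{equation}\label{Dgen}
D(T)\le\frac{2M^2c^4}{\hbar^2}\int dP(\bs p)\int d\sigma(\omega)\,\frac{\sin^2(\omega\,\bs p\cdot\bs d/2)}{\omega^2}
=2\Lambda\big\langle|\bs p\cdot\bs d|^{2/3}\big\rangle\le2\Lambda\big(d^2\langle p^2\rangle\big)^{1/3}.
\end{equation}
This holds for every $T$ and every shape of the body, and it is optimal within a factor 2. Indeed, for a point mass the Riemann--Lebesgue lemma gives $D(\infty)=\Lambda\langle|\bs p\cdot\bs d|^{2/3}\rangle$. This is half of the right-hand side when $P$ is concentrated on two opposite vectors along $\bs d$.

Combining Eqs.~(\ref{pbound}) and (\ref{Dgen}) for the graphene disk, we arrive at
\begin{equation}\label{main}
D(T)\le3\times10^{-3}\qquad\text{for all }T.
\end{equation}
Hence \emph{no correlation function satisfies Eq.~(\ref{K}), the radiation bound (\ref{xray}) and the localization requirement (\ref{loc}) together}, even if the time allowed for the localization is unlimited. Since the bound (\ref{Dgen}) scales as the cube root of the emission rate, reaching $D=10$ would take more than $10^{10}$ times the allowed radiation.

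\section{Loss of interference under a weaker condition}\label{weak}

One could try to escape this conclusion by cutting off the noise below X-ray frequencies, or by reading Eq.~(\ref{K0}) only as an order of magnitude for moving probes. To cover both possibilities, in this section we assume only that
\begin{equation}\label{Kweak}
\text{the marginal of $\mu$ in $\omega$ is at most $\sigma$},\qquad\text{and}\qquad\lim_{T\to\infty}\frac{\Delta s_{\bs v}^2(T)}T=0\ \text{ for all }|\bs v|<v_0 .
\end{equation}
No experimental data will be used.

Under Eq.~(\ref{Kweak}) the exponent (\ref{Dstatic}) can be large because of very fast modes. This does not imply that the ability to interfere is lost, since the phase due to such modes is undone when the branches are slowly brought back together \cite{Unruh}. We therefore compute $D$ for a complete interference experiment, where it determines the visibility of the fringes.

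Let the two trajectories coincide and be at rest before and after the experiment, and let their speeds be at most $\beta v_0$, with $\beta<1$. We denote the total distance travelled and the total change of velocity by
\begin{equation}
L=\sum_{j=1,2}\int dt\,|\dot{\bs x}_j|,\qquad W=\sum_{j=1,2}\int|d\dot{\bs x}_j| .
\end{equation}
In Appendix C we prove that Eq.~(\ref{Kweak}) implies
\begin{equation}\label{loop}
D\le\frac{3\Lambda}{4\Gamma(1/3)}\,\frac{L^{2/3}\,W^{4/3}}{(1-\beta)^{8/3}\,v_0^2}.
\end{equation}
The time for which the branches are held apart does not appear.

As an example, let the branches separate symmetrically at constant speed, reach the distance $d$ in a time $\tau$, wait for an arbitrary time $T$, and return in the same way. Then $L=2d$ and $W=4d/\tau$. For $\beta\ll1$,
\begin{equation}\label{loop2}
D\le2.83\,\frac{\Lambda d^2}{\tau^{4/3}v_0^2}\simeq\Big(\frac{1.06\text{ km/s}}{v_0}\Big)^2,
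\end{equation}
where the number refers to the disk with $\tau=0.01$~s. Appendix C also shows that the constant 2.83 cannot be lowered below 1.

It follows that $D\ge10$ requires $v_0<340$~m/s, which is less than the rotation speed of the Earth at the equator. If Eq.~(\ref{Kweak}) holds up to the orbital speed of the Earth, $v_0=30$~km/s, then $D\le1.3\times10^{-3}$. The disk then keeps more than $99.8\%$ of its fringe visibility, however long the superposition lasts.

\section{Models with a preferred frame}\label{preferred}

We now drop every assumption on moving probes and impose Eq.~(\ref{K0}) in one frame only, as in \cite{FBD,VIP}. The laboratory may move with a non-relativistic velocity $\bs V$ relative to that frame. In the Gaussian model (\ref{gauss}), the spectrum in the laboratory is then $A|\omega+\bs k\cdot\bs V|^{1/3}\tilde u(\bs k)$.

This shift is irrelevant at X-ray frequencies, but it matters for the localization. In Eq.~(\ref{Dstatic}) we expand in $\bs k$ as for Eq.~(\ref{D0}), and we use
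\begin{equation}
\Big||\omega+\bs k\cdot\bs V|^{1/3}-|\bs k\cdot\bs V|^{1/3}\Big|\le|\omega|^{1/3},\qquad\int\frac{d\omega}{2\pi}\frac{\sin^2(\omega T/2)}{\omega^2}=\frac T4 .
\end{equation}
The result is
\begin{equation}\label{DV}
|D-D_V|\le D_0,\qquad D_V=\frac{M^2c^4AT}{8\hbar^2}\int\frac{d\bs k}{(2\pi)^3}\,\tilde u(\bs k)\,(\bs k\cdot\bs d)^2|\bs k\cdot\bs V|^{1/3}.
\end{equation}
By Hölder's inequality the integral is largest for $\bs d$ parallel to $\bs V$, where it equals $d^2V^{1/3}(2/R_K)^{7/3}\Gamma(5/3)/\sqrt\pi$. If the noise is at rest with the cosmic microwave background, $V\simeq370$~km/s, and this orientation gives $D_V=(15.7\text{ m}/R_K)^{7/3}$. For $R_K=5$~m one finds $D>12$. Such a model respects the bound of \cite{VIP} and still localizes the disk, so a stronger bound is needed.

It is provided by LIGO. Above the resonances of their suspensions, the four mirrors move along the beams as free masses, with acceleration $-c^2\nabla\gamma/2$. Let $S_a(\omega)$ be the one-sided spectral density of the second time derivative of the difference between the arm lengths. In Appendix D we show that, for $R_K$ much larger than the mirrors and smaller than $5.6$~km,
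\begin{equation}\label{Sa}
S_a(\omega)\ge\eta\,\Big(1-\frac1{2\mathrm e}\Big)\frac{4c^4A\,\omega^{1/3}}{R_K^2},
\end{equation}
where $\mathrm e=2.718\ldots$, and where $\eta=1$ for $\bs V=0$ and $\eta=2^{-2/3}$ for arbitrary $\bs V$.

From the spectrum measured at the time of the first detection, Ref.~\cite{CBFV} infers a total force noise $\sqrt{S_F}\simeq95\text{ fN}/\sqrt{\text{Hz}}$ at 30--35~Hz. It is defined so that $S_a=4S_F/m^2$, with $m=40$~kg, which gives $S_a\simeq2.26\times10^{-29}\text{ m}^2\text{s}^{-4}/\text{Hz}$. At 30~Hz the right-hand side of Eq.~(\ref{Sa}) is $9.6\times10^{-23}\,\eta\,(1\text{ m}/R_K)^2$ in the same units. The predicted noise cannot exceed the total measured noise, and therefore
\begin{equation}\label{RK}
R_K>2.0\text{ km}\quad(\bs V=0),\qquad\qquad R_K>1.6\text{ km}\quad(\text{any }\bs V).
\end{equation}
Values of $R_K$ comparable to the size of the mirrors, or smaller, are already excluded by \cite{VIP}. The limits (\ref{RK}) are inversely proportional to $\sqrt{S_F}$ and share its uncertainty; the calibration of the detectors is accurate to $10\%$ \cite{LIGO}. With Eqs.~(\ref{D0}) and (\ref{DV}) they imply $D<4\times10^{-5}$ for the disk, for all orientations and all $V\le370$~km/s. The Gaussian model thus misses the requirement (\ref{loc}) by more than five orders of magnitude.

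Finally, we show that some assumption on moving probes is necessary for the general results of sections \ref{nogo} and \ref{weak}. For a laboratory at rest, consider
\begin{equation}\label{example}
\tilde g(\bs k,\omega)=A|\omega|^{1/3}\Big\{[1-\varepsilon\chi(\omega)](2\pi)^3\delta(\bs k)+\varepsilon\chi(\omega)\,\tilde u(\bs k)\Big\},
\end{equation}
where $\chi=1$ for $|\omega|\le\omega_c$ and $\chi=0$ otherwise. We choose $\omega_c=60\text{ s}^{-1}$, $R_K=0.1$~mm and $\varepsilon=10^{-7}$. The marginal in $\omega$ is $\sigma$, so Eq.~(\ref{K0}) holds exactly at rest. There is no force above 10~Hz, and hence no signal in X-rays or in the LIGO band used above. The left-hand side of Eq.~(\ref{heat}) is at most $\frac{4\pi}5\varepsilon A\omega_c^{1/3}\pi^{3/2}R_K^3(\omega_c/v_s)^5<10^{-80}\text{ s/m}^2$. Expanding the integrand of Eq.~(\ref{Dstatic}) for small $\bs k$ and $\omega$, which is accurate to better than $10\%$ here, gives
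\begin{equation}
D\simeq\frac{\varepsilon\Lambda\,\omega_c^{4/3}T^2}{2\Gamma(1/3)}\frac{d^2}{R_K^2}\simeq37 .
\end{equation}
All four requirements of \cite{FBD} are therefore met. However, Eq.~(\ref{K0}) is reproduced almost entirely by the first term, which is a random reparametrization of time. The localization comes from a separate colored noise, whose strength is arbitrary.

The example also shows the limits of our argument. Along any inertial world line the second term has spectral density at most $\varepsilon A\omega_c^{1/3}$. It therefore contributes at most a fraction $0.8\,\varepsilon(\omega_cT)^{1/3}$ of the variance prescribed by Eq.~(\ref{K0}), about $10^{-4}$ after one year. Our general results treat the relation as a law valid for arbitrarily long times, as is done in \cite{FBD} for probes at rest. They do not exclude a weak additional collapse noise.

\section{Conclusions}

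We have studied the whole class of generalized Károlyházy models introduced in \cite{FBD}, with the following results.

(i) If Károlyházy's relation holds for slowly moving probes, even up to an arbitrary velocity-dependent factor, the correlation function has the form (\ref{general}). The emission rate is then proportional to that of the original model, and the X-ray bound gives $D\le3\times10^{-3}$ for the graphene disk at all times.

(ii) If the noise at rest does not exceed Károlyházy's, and $\Delta s^2$ grows more slowly than $T$ for probes slower than $v_0$, the loss of interference obeys Eq.~(\ref{loop}). This bound uses no experimental input and does not grow with the duration of the superposition.

(iii) With no assumption on moving probes, the Gaussian model must have
\begin{equation}
R_K>2.0\text{ km},
\end{equation}
or $R_K>1.6$~km if the rest frame of the noise is unknown. The previous bound was $4.64$~m.

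In this framework, metric fluctuations can destroy the interference of the disk only if they single out a rest frame, and if at long times they violate Károlyházy's relation for some probe moving at less than about $340$~m/s in the laboratory.

\section*{Appendix A: Derivation of Eq.~(\ref{cone})}

For $|\Omega|\le\pi/T$ one has $\sin^2(\Omega T/2)/\Omega^2\ge T^2/\pi^2$. Setting $T=\pi/\delta$ in Eq.~(\ref{var}) and using the hypothesis, we get for each $|\bs v|<v_0$
\begin{equation}\label{slab}
\mu\{|\Omega_{\bs v}|\le\delta\}\le\frac{\delta^2}{c^2}\,\Delta s^2_{\bs v}(\pi/\delta)=o(\delta)\qquad(\delta\to0).
\end{equation}
Fix such a $\bs v$ and a number $K>0$. For a closed interval $J\subseteq[0,1]$ define the compact set
\begin{equation}
E_J=\{(\bs k,\omega):\ |\bs k|\le K,\ \ \omega=\theta\,\bs k\cdot\bs v\ \text{ for some }\theta\in J\}.
\end{equation}
Suppose that $\mu(E_{[0,1]})=\mu_0>0$. If $J'$ and $J''$ are the two halves of $J$, then $E_J=E_{J'}\cup E_{J''}$, so one of these two sets has at least half the measure of $E_J$. Repeated bisection gives nested intervals $J_n$ of length $2^{-n}$ with $\mu(E_{J_n})\ge2^{-n}\mu_0$.

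Let $\theta_*$ be their common point, and let $\bs v_*=\theta_*\bs v$. On $E_{J_n}$ one has $|\Omega_{\bs v_*}|\le2^{-n}Kv_0$. Hence
\begin{equation}
\mu\{|\Omega_{\bs v_*}|\le2^{-n}Kv_0\}\ge2^{-n}\mu_0\qquad\text{for all }n,
\end{equation}
which contradicts Eq.~(\ref{slab}) for the velocity $\bs v_*$. Therefore $\mu(E_{[0,1]})=0$.

Now let $K$ run over the positive integers and $\bs v$ over the vectors with rational components and $|\bs v|<v_0$. The corresponding null sets $E_{[0,1]}$ are countably many, and they cover both the region $|\omega|<v_0|\bs k|$ and the plane $\omega=0$. This proves Eq.~(\ref{cone}).

\section*{Appendix B: Derivation of Eqs.~(\ref{general}) and (\ref{N})}

Suppose first that Eq.~(\ref{general}) holds. Then $\Omega_{\bs v}=b\,\omega$, with $b=1-\bs p\cdot\bs v\ge1-|\bs v|/v_0>0$. Equations (\ref{var}) and (\ref{basic}) give $\Delta s_{\bs v}^2=c^2t_p^{4/3}\langle b^{-2}(bT)^{2/3}\rangle$. This is Eq.~(\ref{K}), with $N$ as in Eq.~(\ref{N}).

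Conversely, assume Eq.~(\ref{K}). Let $\nu_{\bs v}$ be the distribution of $\Omega_{\bs v}$ under $\mu$, which is an even measure. Integrating Eq.~(\ref{var}) over a finite interval of $T$ shows that $\nu_{\bs v}$ is tempered. The second derivative of Eq.~(\ref{var}) in $T$, taken as a distribution, is $c^2/2$ times the Fourier transform of $\nu_{\bs v}$. So $\Delta s^2_{\bs v}(T)$ determines $\nu_{\bs v}$, and comparison with Eq.~(\ref{basic}) gives $\nu_{\bs v}=N(\bs v)\sigma$. In other words,
\begin{equation}\label{push}
\int d\mu\,\varphi(\omega-\bs k\cdot\bs v)=N(\bs v)\int d\sigma\,\varphi(\omega)
\end{equation}
for every smooth function $\varphi$ of compact support.

By Eq.~(\ref{cone}), and since $\nu_0=\sigma$, we can write $d\mu=d\sigma(\omega)\,dP_\omega(\bs p)$ with $\bs k=\omega\bs p$. Here $P_\omega$ is the conditional distribution of $\bs p$ at frequency $\omega$, a probability measure on $|\bs p|\le1/v_0$. For a multi-index $\alpha$ of order $j\ge1$, its moment
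\begin{equation}
m_\alpha(\omega)=\int dP_\omega(\bs p)\,p_1^{\alpha_1}p_2^{\alpha_2}p_3^{\alpha_3}
\end{equation}
satisfies $|m_\alpha|\le v_0^{-j}$. We show that it does not depend on $\omega$.

For $|\bs v|\le v_0/2$ one has $|\omega-\bs k\cdot\bs v|\ge|\omega|/2\ge v_0|\bs k|/2$ on the support of $\mu$. The left-hand side of Eq.~(\ref{push}) is then an integral over a fixed compact set, and can be differentiated in $\bs v$ under the integral sign any number of times. In particular, $N$ is smooth near the origin. Applying $\partial^\alpha_{\bs v}$ at $\bs v=0$ gives
\begin{equation}
(-1)^j\int d\omega\,\omega^j|\omega|^{1/3}m_\alpha(\omega)\,\varphi^{(j)}(\omega)=\partial^\alpha N(0)\int d\omega\,|\omega|^{1/3}\varphi(\omega).
\end{equation}
As $\varphi$ is arbitrary, this means that
\begin{equation}\label{ode}
\frac{d^j}{d\omega^j}\Big[\omega^j|\omega|^{1/3}m_\alpha(\omega)\Big]=\partial^\alpha N(0)\,|\omega|^{1/3}
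\end{equation}
as distributions on the whole real line.

Since $\frac{d}{d\omega}(\omega^n|\omega|^{1/3})=(n+\frac13)\,\omega^{n-1}|\omega|^{1/3}$ for $n\ge1$, one solution of Eq.~(\ref{ode}) is the constant
\begin{equation}
c_\alpha=\frac{\partial^\alpha N(0)}{\prod_{n=1}^j(n+\frac13)} .
\end{equation}
Therefore $\omega^j|\omega|^{1/3}[m_\alpha(\omega)-c_\alpha]$ has vanishing $j$-th derivative, and equals almost everywhere a polynomial of degree at most $j-1$. Because $m_\alpha$ is bounded, this polynomial is $O(|\omega|^{j+1/3})$ as $\omega\to0$, so it is zero.

There are countably many multi-indices. Hence, for almost every $\omega$, all the moments of $P_\omega$ equal the constants $c_\alpha$. A probability measure on a ball is determined by its moments, so $P_\omega=P$ does not depend on $\omega$. This is Eq.~(\ref{general}).

\section*{Appendix C: Derivation of Eq.~(\ref{loop})}

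By Eq.~(\ref{cone}) we may set $\bs k=\omega\bs p$ with $|\bs p|\le1/v_0$. We estimate the function $I$ of Eq.~(\ref{D}) in two ways.

The difference $e^{i\bs k\cdot\bs x_1}-e^{i\bs k\cdot\bs x_2}$ vanishes outside a finite time interval. One integration by parts gives
\begin{equation}\label{I1}
|I|\le\frac{|\bs k|L}{|\omega|}\le\frac L{v_0}.
\end{equation}
Next, with $\psi_j=\bs k\cdot\bs x_j(t)-\omega t$, we have
\begin{equation}
e^{i\psi_j}=\frac{i}{\omega\,(1-\bs p\cdot\dot{\bs x}_j)}\frac{d}{dt}e^{i\psi_j}.
\end{equation}
We integrate by parts from a time before the experiment to a time after it. At both ends the branches coincide and are at rest, so their boundary terms cancel. Since $|\bs p\cdot\dot{\bs x}_j|\le\beta$, what remains obeys
\begin{equation}\label{I2}
|I|\le\frac1{|\omega|}\sum_{j=1,2}\int\Big|d\,\frac1{1-\bs p\cdot\dot{\bs x}_j}\Big|\le\frac{W'}{v_0|\omega|},\qquad W'=\frac W{(1-\beta)^2}.
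\end{equation}
The integrals are total variations, so jumps of the velocity are allowed.

Both estimates depend only on $\omega$, and the marginal of $\mu$ is at most $\sigma$. Splitting the integral at $|\omega|=W'/L$, we obtain
\begin{equation}
D\le\frac{M^2c^4}{8\hbar^2v_0^2}\,\frac A{2\pi}\int_{-\infty}^{+\infty}d\omega\,|\omega|^{1/3}\min\Big(L^2,\frac{W'^2}{\omega^2}\Big)
=\frac{M^2c^4}{8\hbar^2v_0^2}\,\frac A{2\pi}\,\frac92\,L^{2/3}\,W'^{4/3}.
\end{equation}
With the value of $A$ in Eq.~(\ref{sigma}), this is Eq.~(\ref{loop}).

To see how tight the bound is, consider the protocol of Eq.~(\ref{loop2}) along a direction $\bs n$. Take the noise (\ref{general}) with $P$ concentrated on $\pm\bs n/v_0$, which satisfies Eq.~(\ref{Kweak}). As $v_0\to\infty$ at fixed $\omega$, one has $\tilde\varrho\to M$ and
\begin{equation}
v_0^2|I|^2\to\Big|\int dt\,e^{-i\omega t}\,\bs n\cdot(\dot{\bs x}_1-\dot{\bs x}_2)\Big|^2=\frac{16d^2}{\tau^2\omega^2}\sin^2\frac{\omega\tau}2\,\sin^2\frac{\omega(T+\tau)}2 .
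\end{equation}
Equations (\ref{I1}) and (\ref{I2}) allow us to take this limit inside Eq.~(\ref{D}), by dominated convergence. Letting then $T\to\infty$ replaces the last factor by $1/2$, and Eq.~(\ref{basic}) gives $v_0^2D\to\Lambda d^2\tau^{-4/3}$. This is Eq.~(\ref{loop2}) with 1 in place of 2.83.

\section*{Appendix D: Calculation of the acceleration noise in LIGO}

We first take $\bs V=0$. From $\bs a=-c^2\nabla\gamma/2$ and Eq.~(\ref{gauss}), the two-sided cross spectrum of the accelerations at two points separated by $\bs y$ is
\begin{equation}
C_{ij}(\bs y)=-\frac{c^4}4A|\omega|^{1/3}\,\partial_i\partial_ju(\bs y)=S_0\Big(\delta_{ij}-\frac{2y_iy_j}{R_K^2}\Big)e^{-y^2/R_K^2},\qquad S_0=\frac{c^4A|\omega|^{1/3}}{2R_K^2}.
\end{equation}
The mirrors lie on the positive $x$ and $y$ axes, at distances $\ell_0$ and $\ell_0+\ell$ from the beam splitter, with $\ell\simeq4$~km. Let $X$ be the difference of $a_x$ between the two mirrors on the $x$ axis, and $Y$ the difference of $a_y$ between the other two. The measured quantity is $X-Y$.

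With $z=\ell^2/R_K^2$, both $X$ and $Y$ have the spectrum $2S_0[1+(2z-1)e^{-z}]$. For two points at distances $r$ and $r'$ on different arms, $C_{xy}=2S_0\,q(r)q(r')$ with $q(r)=(r/R_K)e^{-r^2/R_K^2}$. The cross spectrum of $X$ and $Y$ is therefore $2S_0[q(\ell_0+\ell)-q(\ell_0)]^2$. Including a factor 2 for the one-sided spectrum,
\begin{equation}
S_a(\omega)=\frac{4c^4A\,\omega^{1/3}}{R_K^2}\Big\{1+(2z-1)e^{-z}-[q(\ell_0+\ell)-q(\ell_0)]^2\Big\}.
\end{equation}
For $R_K\le\sqrt2\,\ell$ the second term in the braces is non-negative. Moreover $0\le q\le(2\mathrm e)^{-1/2}$. This proves Eq.~(\ref{Sa}) with $\eta=1$.

For a moving laboratory, $S_a(\omega)=\int d\bs k\,w(\bs k)\,|\omega+\bs k\cdot\bs V|^{1/3}$. The weight $w$ is proportional to $\tilde u(\bs k)$ times the squared modulus of the response of $X-Y$ to a plane wave. It is non-negative, even in $\bs k$ and independent of $\bs V$. We symmetrize in $\bs k$ and use the subadditivity of the cube root:
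\begin{equation}
\frac12\Big(|\omega+\bs k\cdot\bs V|^{1/3}+|\omega-\bs k\cdot\bs V|^{1/3}\Big)\ge\frac12|2\omega|^{1/3}=2^{-2/3}|\omega|^{1/3}.
\end{equation}
This proves Eq.~(\ref{Sa}) with $\eta=2^{-2/3}$.

We have neglected three small effects.
\begin{itemize}
\item The mirrors measure less than $0.4$~m across \cite{LIGO}, so treating them as points gives relative errors of order $(0.4\text{ m}/R_K)^2$. These are a few percent at $R_K=4.64$~m, where the predicted noise exceeds the measured one by a factor $10^5$, and they are negligible near the limits (\ref{RK}).
\item The pendulum resonances, at about 1~Hz, modify the free-mass response at 30~Hz by about $10^{-3}$.
\item The direct action of $\gamma$ on the light changes the optical length by about $\ell\gamma$, while the mirrors move by about $c^2\gamma/(\omega^2R_K)$. The ratio $\omega^2\ell R_K/c^2$ is below $10^{-5}$ in the excluded range.
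\end{itemize}

\end{document}
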